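\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{prop}[definition]{Proposition}
\newtheorem{thm}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CM}{\mathbb{CM}}
\newcommand{\hCM}{\mathbb{CM}^{\#}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title[Completeness of twist quantisation in twistor theory]{Completeness of twist quantisation in twistor theory and the quantum Penrose-Ward correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
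Brain and Majid quantised the twistor double fibration and its differential calculi by a 2-cocycle on the conformal group, and outlined a quantum Penrose-Ward transform. We prove a converse to their construction and establish the transform as an equivalence. Every formal quantisation of the de Rham algebra of compactified Minkowski space $\hCM$ in which the anti-self-dual forms remain a bimodule is a cocycle twist, either of the classical calculus or of its Drinfeld-Jimbo deformation. No covariance is assumed, and the twist is unique up to gauge. The same holds for quantisations of the twistor fibration over $S^4$ or over affine space-time. For each of these quantisations, anti-self-dual connections correspond exactly to bundles on quantum twistor space that are trivial on lines, on every open set satisfying the classical topological hypothesis. For the three-parameter unitary family of Brain and Majid we also prove the correspondence at all real values of the parameters, on torus-invariant open sets.
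\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The best known quantum space-times with instantons are the Moyal plane and the Connes-Landi sphere \cite{CL}. Brain and Majid \cite{BM} obtained both from one construction. A 2-cocycle on the conformal group twists that group (their Theorem~4.1), and with it space-time $\hCM$, twistor space $\CP^3$, the correspondence space and their differential forms. They carried this out for a cocycle on the translations and for a three-parameter family on a maximal torus, of which one parameter is compatible with $S^4$. They also sketched the Penrose-Ward transform, checked it on tautological examples, and expected it to hold on open sets preserved by the twisting subgroup.

This leaves two questions. Which quantum space-times have a twistor theory, if one does not start from a cocycle? And does the transform account for all anti-self-dual connections? The second does not follow directly from functoriality, since a typical connection is not covariant under the twisting subgroup.

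Our first result, Theorem~\ref{main}, is that twisting is a complete method once the Drinfeld-Jimbo parameter is allowed. To write a gauge-invariant anti-self-duality equation on a quantum $\hCM$ one needs an algebra of forms and a sub-bimodule of anti-self-dual 2-forms. We show that every flat formal deformation of these data comes from a twist of the conformal group, unique up to gauge. A quantum conformal group and a quantum twistor space therefore exist automatically. We prove the same classification for quantisations of the twistor fibration over any Zariski open part of space-time, such as the affine quadric with coordinate algebra $\C[S^4]$. Adding the Euclidean $*$-structure gives the general form of the criterion in \cite[Proposition~6.4]{BM}. The classical computations are in Section~2, twists are set up in Section~3, and the classification is in Section~4.

Our second result is the Penrose-Ward correspondence. Theorem~\ref{ward} proves it for every one of these quantisations, for bundles of any rank, and with no invariance condition on the bundle or on the open set. Theorem~\ref{strict} proves it without a formal parameter for the whole three-parameter unitary family, on invariant open sets, as expected in \cite{BM}.

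Twistor methods for particular deformations go back to \cite{Z,Ta,KKO} and were developed in \cite{FJ,BL,BvS,CLS}. These works mostly pass from twistor data or monads to connections. The closest to Section~5 is Takasaki's Riemann-Hilbert treatment of the Moyal case \cite{Ta}. On the side of classification, the results of Podle\'s and Woronowicz \cite{PW} and of Heckenberger and Kolb \cite{HK} assume a quantum symmetry from the start. The closest result without such an assumption that we know is due to Hawkins \cite{H}. He showed, at leading order, that a deformation compatible with a compact Riemannian geometry is built locally from commuting Killing fields. As he does, we use brackets on differential forms, which appear also in \cite{CH,BeM}. Our theorem is conformal and holds to all orders.

The classification is formal in $\hbar$, and we do not classify algebras far from the classical one. At numerical values of the parameters we prove the correspondence only for the unitary torus cocycles. In particular we make no convergence claim for the Moyal cocycle.

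\subsection{Conformal space-time and the double fibration}

Let $M=\hCM$ be the Grassmannian of planes in $\C^4$, let $T=\CP^3$, and let $\F$ be the variety of flags consisting of a line inside a plane. The projections
\[ T\xleftarrow{\ p\ }\F\xrightarrow{\ q\ }M \]
define the $\alpha$-planes $q(p^{-1}Z)$ and the lines $\hat x=p(q^{-1}x)$. Until Section~5 all sheaves are algebraic, in the Zariski topology. We write $\Theta$ for a tangent sheaf.

By the four \emph{classical calculi} we mean the de Rham algebras $\Omega_M$, $\Omega_T$ and the algebras $(\Omega_p,\D_p)$, $(\Omega_q,\D_q)$ of forms along the fibres of $p$ and $q$. The Lie algebra $\g=\mathfrak{sl}_4$ acts on them by Lie derivatives. Pull-back gives equivariant homomorphisms $\Omega_M\to\Omega_p$ and $\Omega_T\to\Omega_q$. The anti-self-dual forms $\Omega^-\subset\Omega^2_M$ are those vanishing on all $\alpha$-planes, and pull-back gives isomorphisms \cite{WW}
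\begin{equation}\label{direct}
\CO_M\cong q_*\CO_\F,\qquad \Omega^1_M\cong q_*\Omega^1_p,\qquad \Omega^2_M/\Omega^-\cong q_*\Omega^2_p .
\end{equation}

Affine space-time $\CM\subset M$ consists of the column spaces of $\binom{x}{1}$, where $x=(x_{ij})$ with $i\in\{1,2\}$ and $j\in\{3,4\}$. Up to an overall sign, $\g$ acts by the vector fields
\begin{equation}\label{action}
\begin{pmatrix}A&B\\ C&D\end{pmatrix}:\qquad \dot x=B+Ax-xD-xCx .
\end{equation}
If $u,v$ are the columns of $x$, then $\hat x$ is given in affine coordinates $(w^1,w^2,\zeta)$ on $T$ by $w=u+\zeta v$. Thus $(w,\zeta,v)$ are coordinates on $\F$, and
\begin{equation}\label{incidence}
w=u+\zeta v,\qquad \D_qw=v\,\D_q\zeta,\qquad \D_pu=-\zeta\,\D_pv .
\end{equation}

We use the following cases of the Borel-Weil-Bott theorem \cite{Bott}. For $X=M$ or $T$ one has $H^0(X,\Theta)=\g$ and $H^1(X,\Theta)=0$. Moreover
\begin{equation}\label{bott}
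\begin{gathered}
h^0(M,\Lambda^2\Theta)=45+45,\qquad \Hom(\Omega^-,\Omega^2_M/\Omega^-)=0,\\
h^0(T,\Lambda^2\Theta)=45,\qquad h^0(T,S^2\Theta\otimes\Omega^1)=45+15 .
\end{gathered}
\end{equation}
Each $45$ is a representation of highest weight $(2,0,-1,-1)$ or $(1,1,0,-2)$. The vanishing holds because the bundle concerned is irreducible with the non-dominant weight $(1,-1,1,-1)$.

\section{Brackets on the Classical Calculi}

Let $H=U(\g)$. For $\xi=\sum\xi_1\otimes\cdots\otimes\xi_k\in H^{\otimes k}$ and local sections $a_i$ of a classical calculus, put
\[ \xi[a_1,\dots,a_k]=\sum(\xi_1a_1)\wedge\cdots\wedge(\xi_ka_k). \]
Let $t\in\g\otimes\g$ be dual to the trace form. The element $\phi=\frac1{24}[t_{12},t_{23}]$ spans the invariants in $\Lambda^3\g$.

\begin{lemma}\label{casimir}
On each classical calculus, $t[a,b]=0$ for all $a,b$.
\end{lemma}

\begin{proof}
Fix a point of the underlying flag variety. The centre of a Levi subalgebra of its stabiliser contains an element $E$ with positive eigenvalues on the tangent space. On functions, $t[\ ,\ ]$ is an invariant section of $\Theta\otimes\Theta$. Its value at the point is killed by $E$, so it is zero.

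It follows that $t[f,\omega]$ is $\CO$-linear in the 1-form $\omega$, and so is an invariant section of $\Theta\otimes\End\,\Omega^1$. In all four cases the fibre of $\Omega^1$ is irreducible under the Levi subalgebra, so $E$ acts trivially on its endomorphisms. This section therefore vanishes too. Finally $t[\D f,\D g]=\D(t[f,\D g])=0$, and $t[\ ,\ ]$ is a graded symmetric biderivation.
\end{proof}

Antisymmetric tensors, on the other hand, act almost faithfully.

\begin{prop}\label{faithful}
{\rm(a)} If $r\in\Lambda^2\g$ and $r[\ ,\ ]$ vanishes on $\Omega_M$ or on $\Omega_T$, then $r=0$.

{\rm(b)} If $\xi\in\Lambda^3\g$ and $\xi[\ ,\ ,\ ]$ vanishes on $\Omega_M$, then $\xi\in\C\phi$.
\end{prop}

\begin{proof}
In an affine chart of $M$ or $T$ we have a grading $\g=\g_1\oplus\g_0\oplus\g_{-1}$ into constant, linear and quadratic vector fields. Evaluation on linear functions $(f_1,\dots,f_k)$ detects every nonzero element of $\Lambda^k\g_1$. Constant fields kill $\D f_k$, so evaluation on $(f_1,\dots,f_{k-1},\D f_k)$ detects every nonzero element of $\Lambda^{k-1}\g_1\wedge\g_0$. Hence the elements of $\Lambda^k\g$ acting as zero form a $\g$-submodule with no component in degree $k$ or $k-1$.

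Every nontrivial irreducible module has a component of positive degree, and $\Lambda^2\g$ has no invariants. This proves (a).

For (b), let $\lambda\ne0$ be the highest weight of an irreducible summand of the kernel, written as four decreasing integers with sum zero. Its degree is $\lambda_1+\lambda_2$, which must equal $1$. As $\lambda_1\ge1$ and $\lambda_4\le-1$, we get $\lambda_2\le0\le\lambda_3$, so $\lambda=(1,0,0,-1)$. This is the adjoint representation, which occurs once in the standard decomposition
\[ \Lambda^3\g=\mathbf{1}\oplus\mathbf{15}\oplus\mathbf{20'}\oplus\mathbf{35}\oplus\mathbf{35}^*\oplus\mathbf{45}\oplus\mathbf{45}^*\oplus\mathbf{84}\oplus\mathbf{175}. \]
Identify $\g$ with $\mathfrak{gl}_4$ modulo scalars. The map $E_{ab}\mapsto\sum_{j,k}E_{aj}\wedge E_{jk}\wedge E_{kb}$ is equivariant, so the adjoint summand contains
\[ \xi_0=\sum_{j,k}E_{1j}\wedge E_{jk}\wedge E_{k4}. \]
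It remains to show that $\xi_0$ does not act as zero.

We evaluate on $(f,\D f,\D f)$ at $x=0$, where $f=x_{14}+x_{23}$. Up to a fixed nonzero factor, $X\wedge Y\wedge W$ gives the cyclic sum of $(Xf)\,\D(Yf)\wedge\D(Wf)$. A term contributes only if one factor is $E_{14}$ or $E_{23}$ and the other two lie in $\g_0$. The terms of this kind are
\begin{gather*}
E_{14}\wedge E_{43}\wedge E_{34},\qquad E_{12}\wedge E_{23}\wedge E_{34},\\
E_{12}\wedge E_{21}\wedge E_{14},\qquad E_{11}\wedge E_{14}\wedge E_{44}.
\end{gather*}
By (\ref{action}) we have $E_{14}f=E_{23}f=1$ and
\[ E_{12}f=-E_{43}f=x_{24},\qquad E_{21}f=-E_{34}f=x_{13},\qquad E_{11}f=-E_{44}f=x_{14}. \]
Each of the first three terms gives $\D x_{24}\wedge\D x_{13}$ and the fourth gives zero. The total is nonzero.
\end{proof}

A \emph{bracket} on a classical calculus is a $\C$-bilinear map of sheaves of degree zero such that
\begin{gather*}
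\{a,b\}=-(-1)^{|a||b|}\{b,a\},\qquad \{a,bc\}=\{a,b\}c+(-1)^{|a||b|}b\{a,c\},\\
\D\{a,b\}=\{\D a,b\}+(-1)^{|a|}\{a,\D b\}.
\end{gather*}
We do not impose the Jacobi identity. A bracket is determined by the values $\{f,g\}$ and $\{f,\D g\}$ for functions $f,g$. If it vanishes on functions, the last rule gives
\begin{equation}\label{sym}
\{f,\D g\}=\{g,\D f\}.
\end{equation}
We call a bracket on $\Omega_M$ \emph{conformal} if $\{\CO_M,\Omega^-\}\subset\Omega^-$.

\begin{prop}\label{brackets}
The map $r\mapsto r[\ ,\ ]$ is a bijection from $\Lambda^2\g$ onto the brackets on $\Omega_T$, and also onto the conformal brackets on $\Omega_M$.
\end{prop}

\begin{proof}
By Proposition~\ref{faithful}(a) it suffices to bound both dimensions by $\dim\Lambda^2\g=105$. On functions a bracket is a global bivector. If this vanishes, then by (\ref{sym}) we have $\{f,\D g\}=D_{\D f}\D g$ for a section $D$ of $S^2\Theta\otimes\Omega^1$. On $T$, the bound $45+60$ now follows from (\ref{bott}).

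On $M$ we know in addition that each endomorphism $D_\alpha$ of $\Omega^1$, acting on 2-forms as a derivation, preserves $\Omega^-$. The stabiliser of $\Omega^-$ in $\mathfrak{gl}_4$ is proper and contains the conformal algebra $\mathfrak{co}_4$. It equals $\mathfrak{co}_4$ because $\mathfrak{gl}_4/\mathfrak{co}_4$ is irreducible. Hence $D_\alpha$ is the sum of a skew endomorphism and a scalar $\alpha(X)$, for a global vector field $X$. If $X=0$, then $\langle D_\alpha\beta,\gamma\rangle$, formed with a local metric in the conformal class, is symmetric in $\alpha,\beta$ and skew in $\beta,\gamma$, so it vanishes. Thus $D$ is determined by $X\in\g$, and the bound is $90+15$.
\end{proof}

Now let $U\subset M$ be a nonempty open set and $Y=q^{-1}U$. A \emph{bracket on the fibration over $U$} consists of brackets on $\Omega_U$, $\Omega_T$, $\Omega_p|_Y$ and $\Omega_q|_Y$, such that the last two agree on functions and the two pull-back homomorphisms preserve brackets. Although $U$ need not be compact, there are no new examples.

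\begin{prop}\label{fibbrackets}
Every bracket on the fibration over $U$ is $r[\ ,\ ]$ for a unique $r\in\Lambda^2\g$.
\end{prop}

\begin{proof}
By Proposition~\ref{brackets} we may subtract a unique $r$ and assume that the bracket vanishes on $\Omega_T$. We show that it then vanishes everywhere. It suffices to work in the dense chart (\ref{incidence}).

Let $g$ be one of $w^1,w^2,\zeta$. Then $\{g,\D_q\zeta\}=0$ and
\[ 0=\{g,\D_qw^i\}=\{g,v^i\}\,\D_q\zeta . \]
So $g$ has zero bracket with every function on $Y$. Hence $\{u^i,v^j\}=-\zeta\{v^i,v^j\}$. Both of these brackets are pulled back from $U$ and so are independent of $\zeta$. They therefore vanish. Thus the bracket is zero on functions, and (\ref{sym}) applies.

On $\Omega_q$ the only remaining value is $\{v^i,\D_q\zeta\}=\{\zeta,\D_qv^i\}=0$. On $\Omega_p$ we have $\{g,\D_pf\}=\{f,\D_pg\}=0$ for all $f$, whence
\[ \{u^i,\D_pu^j\}=\zeta^2\{v^i,\D_pv^j\}. \]
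Both brackets are pull-backs of 1-forms on $U$. By (\ref{incidence}), their coefficients in the basis $\D_pv^1,\D_pv^2$ are polynomials of degree at most one in $\zeta$, so both vanish. The bracket is therefore zero on $\Omega_p$, and by (\ref{direct}) also on $\Omega_U$.
\end{proof}

\section{Quantum Conformal Groups and their Calculi}

We first say what a quantisation is, with no reference to symmetry. A \emph{deformation} of a classical calculus $\Omega$ is a system of sheaves of unital differential graded algebras $\A_n$, flat over $\C[\hbar]/\hbar^n$, with $\A_{n+1}/\hbar^n=\A_n$ and $\A_1=\Omega$. We denote the system by $\A$. Maps and subsheaves are understood as compatible systems.

\begin{definition}\label{quant}
{\rm(i)} A \emph{quantisation of space-time} is a deformation $\A$ of $\Omega_M$ together with an $\A^0$-sub-bimodule $\A^-\subset\A^2$ which reduces to $\Omega^-$ and has flat quotient.

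{\rm(ii)} A \emph{quantisation of the fibration over $U$} consists of deformations of $\Omega_U$, $\Omega_T$, $\Omega_p|_Y$ and $\Omega_q|_Y$, the last two with the same algebra in degree zero, and of differential graded algebra homomorphisms lifting $\Omega_U\to\Omega_p$ and $\Omega_T\to\Omega_q$. We require that $\D_p$ kill the functions coming from $T$ and that $\D_q$ kill those coming from $U$.

Isomorphisms are required to be the identity modulo $\hbar$.
\end{definition}

We need two results of Drinfeld \cite{D1,D2}. Superscripts denote tensor legs, so that $J^{12,3}=(\Delta\otimes\mathrm{id})J$.

The first concerns the normalised cobar complex of $H$, whose differential begins
\[ \partial h=1\otimes h-\Delta h+h\otimes1,\qquad \partial\eta=\eta^{2,3}-\eta^{12,3}+\eta^{1,23}-\eta^{1,2}. \]
The inclusion $\Lambda^k\g\subset H^{\otimes k}$ induces an isomorphism onto its $k$-th cohomology.

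The second is the existence of an even rational associator. This is a series $\Phi(X,Y)=1+\frac1{24}[X,Y]+\cdots$ in noncommuting variables, with rational coefficients and only terms of even degree, such that $\Phi(Y,X)=\Phi(X,Y)^{-1}$ and
\[ \Phi_s=\Phi(\sqrt s\,t_{12},\sqrt s\,t_{23})=1+s\phi+O(s^2) \]
is an invariant counital solution of the pentagon equation. We fix one.

By a \emph{twist} we mean a pair $(s,J)$, with $s\in\hbar\C[[\hbar]]$ and $J\in1+\hbar H^{\otimes2}[[\hbar]]$ counital, such that
\begin{equation}\label{twist}
J^{1,23}J^{2,3}=\Phi_s\,J^{12,3}J^{1,2}.
\end{equation}
A \emph{gauge transformation} is an element $\gamma\in1+\hbar H[[\hbar]]$ of counit $1$. It sends $(s,J)$ to $(s,J^\gamma)$, where $J^\gamma=\Delta(\gamma)J(\gamma^{-1}\otimes\gamma^{-1})$.

The coproduct $J^{-1}\Delta(\cdot)J$ defines the quantum conformal group of the twist. For $s=0$, equation (\ref{twist}) is the 2-cocycle condition of \cite{BM} in enveloping algebra form. The two families there, with $\theta$ replaced by $\hbar\theta$, are exponentials of tensors built from translations and from diagonal matrices. For $s=\hbar^2$ there is a twist giving the Drinfeld-Jimbo quantum group \cite{D1,D2}. Substituting $\sqrt s$ for $\hbar$ in it gives one for any $s\ne0$, after adjoining $\hbar^{1/2}$ if $s$ is not a square. If $J,J'$ are twists with the same $s$, then $J^{-1}J'$ is a 2-cocycle for the coproduct defined by $J$. In this sense the twists with $s\ne0$ are cocycle twists of the Drinfeld-Jimbo deformation.

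The next observation, that an associator can be invisible on a homogeneous space, is well known for functions \cite{DS,LS}.

\begin{prop}\label{model}
For every twist $(s,J)$, the product $a\star b=J[a,b]$, with undeformed differentials, pull-backs and anti-self-dual forms, gives a quantisation $\A_J$ of space-time and of the fibration over any $U$. A gauge transformation $\gamma$ acts as an isomorphism $\A_J\to\A_{J^\gamma}$. The same holds modulo any power of $\hbar$.
\end{prop}

\begin{proof}
Let $m$ be the classical product of three factors. Lemma~\ref{casimir} gives $m\,t_{12}=m\,t_{23}=0$, so
\begin{equation}\label{invisible}
m\,\Phi_s=m .
\end{equation}
Applying $m$ to (\ref{twist}) now gives associativity. The other assertions hold because all the classical structure is $\g$-equivariant.
\end{proof}

\section{Completeness of the Twisting Construction}

We can now prove that there are no other quantisations.

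\begin{thm}\label{main}
Every quantisation of space-time, and every quantisation of the fibration over a nonempty Zariski open set $U\subset\hCM$, is isomorphic to $\A_J$ for a twist $(s,J)$. In either case, if $(s,J)$ and $(s',J')$ give isomorphic quantisations, then $s=s'$, and each isomorphism is the action of a unique gauge transformation $\gamma$ with $J'=J^\gamma$.
\end{thm}

\begin{proof}
We treat the two cases together. Suppose that $(s,J)$ satisfies (\ref{twist}) modulo $\hbar^n$ and that the given quantisation $\A$ is identified with $\A_J$ modulo $\hbar^n$. For $n=1$ this holds with $(s,J)=(0,1)$. In Steps 1 to 3 we work modulo $\hbar^{n+1}$ and extend both the twist and the identification. The first assertion then follows by passing to the limit.

\emph{Step 1: extending the twist.} Write
\[ (J^{1,23}J^{2,3})^{-1}\Phi_s\,J^{12,3}J^{1,2}=1+\hbar^n\xi . \]
The left side satisfies the pentagon equation for the coproduct $J^{-1}\Delta(\cdot)J$, so $\partial\xi=0$. Adding $\hbar^n\eta$ to $J$ replaces $\xi$ by $\xi-\partial\eta$. We may therefore assume that $\xi\in\Lambda^3\g$. By (\ref{invisible}),
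\[ (a\star b)\star c-a\star(b\star c)=\hbar^n\xi[a,b,c]. \]

Take the stalk at a point $x$ of the given deformation of the space-time calculus. It is a free graded module over $\C[\hbar]/\hbar^{n+1}$, so our identification lifts to a module isomorphism with $\Omega_{M,x}[\hbar]/\hbar^{n+1}$. The given product becomes $a\star b+\hbar^n\mu(a,b)$ for a bilinear map $\mu$ of degree zero. Its associativity says that
\[ \xi[a,b,c]=a\mu(b,c)-\mu(ab,c)+\mu(a,bc)-\mu(a,b)c . \]
Graded antisymmetrisation fixes the left side. It kills the right side, since $\Omega_M$ is graded commutative. Thus $\xi[\ ,\ ,\ ]$ vanishes on this stalk, and hence on $\Omega_M$. Proposition~\ref{faithful}(b) gives $\xi=\kappa\phi$ with $\kappa\in\C$. Replacing $s$ by $s-\kappa\hbar^n$ makes (\ref{twist}) hold modulo $\hbar^{n+1}$.

\emph{Step 2: matching commutators.} Now $\A$ and $\A_J$ are both quantisations modulo $\hbar^{n+1}$. We form their difference in the usual way \cite{S}. For each calculus $\Omega$ involved, put
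\[ \mathcal{P}=\{(a,a')\in\A\times\A_J\ |\ a\equiv a' \bmod \hbar^n\},\qquad \B=\mathcal{P}/\hbar\mathcal{P},\qquad \epsilon=(0,\hbar^n). \]
By flatness there is an exact sequence
\begin{equation}\label{ext}
0\to\epsilon\Omega\to\B\to\Omega\to0
\end{equation}
with $\epsilon\Omega\cong\Omega$, and $\epsilon$ is central with square zero. Also $\mathcal{P}\cong\A\times_\Omega\B$, as both are extensions of $\A$ by $\Omega$.

In case (i), the pairs of anti-self-dual forms give a sub-bimodule $\B^-$ which maps onto $\Omega^-$ with kernel $\epsilon\Omega^-$. In case (ii), the four sheaves $\B$ inherit the maps and conditions of Definition~\ref{quant}. The graded commutator in $\B$ is therefore $\epsilon$ times a conformal bracket, or a bracket on the fibration. By Proposition~\ref{brackets} or \ref{fibbrackets} this bracket is $r[\ ,\ ]$ for some $r\in\Lambda^2\g$.

Replace $J$ by $J-\frac12\hbar^nr$. Equation (\ref{twist}) still holds because $\partial r=0$. The product in $\B$ changes by $-\frac12\epsilon\,r[\ ,\ ]$, so $\B$ is now graded commutative.

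\emph{Step 3: splitting the difference.} We show that (\ref{ext}) splits, compatibly with all the structure.

In case (i), $\B^0$ is a commutative first order deformation of $M$. It splits as an algebra because $H^1(M,\Theta)=0$. By the universal property of the de Rham algebra, the splitting extends to a homomorphism of differential graded algebras $\Omega_M\to\B$. This splits (\ref{ext}). The sub-bimodule $\B^-$ is then described by an element of $\Hom(\Omega^-,\Omega_M^2/\Omega^-)$, which is zero by (\ref{bott}). So the splitting sends $\Omega^-$ into $\B^-$.

In case (ii), the parts of degree zero give first order deformations of schemes $T_\epsilon\leftarrow Y_\epsilon\to U_\epsilon$. Since $H^1(T,\Theta)=0$, there is a retraction $T_\epsilon\to T$. The resulting map $Y_\epsilon\to T\times U_\epsilon$ is a closed embedding, flat over $U_\epsilon$, because this is true modulo $\epsilon$ and the deformations are flat. It is thus a family of lines in $T$, and is pulled back from the universal family by a morphism $U_\epsilon\to M$ extending the inclusion of $U$. We obtain retractions of $U_\epsilon$, $Y_\epsilon$ and $T_\epsilon$ which commute with $p$ and $q$. They extend to de Rham algebras as before. On $Y$ the extensions factor through $\Omega_p$ and $\Omega_q$, by the last requirement in Definition~\ref{quant}(ii). They commute with the pull-backs because they do so on functions.

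In both cases the splitting gives a homomorphism
\[ \A\to\A\times_\Omega\B\cong\mathcal{P}\to\A_J \]
which sends $\hbar$ to $\hbar$, respects the structure, and extends the identification modulo $\hbar^n$. By flatness it is an isomorphism.

\emph{Step 4: isomorphisms.} Let $\Psi:\A_J\to\A_{J'}$ be an isomorphism. Suppose that, after a gauge transformation of $J$, we have modulo $\hbar^{n+1}$
\[ s'=s+\kappa\hbar^n,\qquad J'=J+\hbar^n\eta,\qquad \Psi=1+\hbar^n\psi . \]
Comparing the two equations (\ref{twist}) gives $\partial\eta=\kappa\phi$. Hence $\kappa=0$ and $\eta=r+\partial h$ with $r\in\Lambda^2\g$. The gauge transformation $1-\hbar^nh$ reduces us to $\eta=r$. Multiplicativity of $\Psi$ then says
\[ r[a,b]=\psi(ab)-\psi(a)b-a\psi(b). \]
The left side is graded antisymmetric and the right side graded symmetric, so both vanish. Thus $r=0$, and $\psi$ is a derivation commuting with the differential. It is therefore determined by its action on functions, which is a vector field.

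In case (i) this field is an element $X\in\g$. In case (ii) its component on $T$ is an element $X\in\g$. After subtracting $X$, the component on $Y$ is tangent to the fibres of $p$ and projects to a field on $U$. At each point that field is tangent to every $\alpha$-plane through the point, so it is zero. The field on $Y$ is then tangent to the fibres of both maps, and is zero as well.

So in both cases $\psi$ is the action of $X$. The gauge transformation $1+\hbar^nX$ removes it without changing $J$ modulo $\hbar^{n+1}$. By induction $s=s'$ and $\Psi$ is the action of a gauge transformation. Finally, if $\gamma=1+\hbar^nh+\cdots$ fixes $J$, then $\partial h=0$ and $h\in\g$. If $\gamma$ also acts trivially, then $h=0$. This proves uniqueness.
\end{proof}

In particular, every quantisation of space-time belongs to a quantum double fibration, and every quantisation of the fibration over $U$ extends over all of $\hCM$. Since $s$ is an invariant, the Drinfeld-Jimbo parameter cannot be omitted from the theorem. The quantisations obtained by the method of \cite{BM} are exactly those with $s=0$.

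\subsection{The Euclidean $*$-structure and quantum $S^4$}

The antilinear map
\[ (Z^1,Z^2,Z^3,Z^4)\mapsto(-\bar Z^2,\bar Z^1,-\bar Z^4,\bar Z^3) \]
induces an involution of the double fibration whose fixed set in $M$ is $S^4$. It gives conjugations $a\mapsto\bar a$ of the calculi and of $H$, with real form $\mathfrak{so}(5,1)\subset\g$. We put $\bar\hbar=\hbar$.

Let $U$ be stable under the involution. The main example is the affine quadric $S^4_\C=\mathrm{Spec}\,\C[S^4]$, which consists of the planes on which the standard symplectic form is nondegenerate. A \emph{Euclidean $*$-structure} on a quantisation is an antilinear involution lifting conjugation, preserving the data of Definition~\ref{quant}, and satisfying $(ab)^*=(-1)^{|a||b|}b^*a^*$. Write $J^\dagger=\bar J^{2,1}$.

\begin{corollary}\label{real}
Up to isomorphism, the quantisations with a Euclidean $*$-structure are exactly the $\A_J$ with $s=\bar s$, $J=J^\dagger$ and $a^*=\bar a$.
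\end{corollary}

\begin{proof}
Since $\Phi$ is rational and $\Phi(Y,X)=\Phi(X,Y)^{-1}$, the pair $(\bar s,J^\dagger)$ is a twist whenever $(s,J)$ is. Conjugation is an anti-isomorphism $\A_J\to\A_{J^\dagger}$, which proves sufficiency.

Conversely, given a $*$-structure on $\A_J$, the map $a\mapsto\overline{a^*}$ is an isomorphism $\A_J\to\A_{J^\dagger}$. By Theorem~\ref{main} we have $s=\bar s$ and $a^*=\bar\gamma\bar a$, where $J^\gamma=J^\dagger$. As $*$ is an involution, uniqueness gives $\bar\gamma\gamma=1$. Put $\delta=\gamma^{1/2}$, so that $\bar\delta=\delta^{-1}$. Then $(J^\delta)^\dagger=J^{\bar\delta\gamma}=J^\delta$, and $\delta$ carries $*$ to conjugation.
\end{proof}

For example, let $J=\exp(\imath\hbar\sum\theta_{\mu\nu}E_{\mu\mu}\otimes E_{\nu\nu})$, with $\theta$ real and antisymmetric with zero row sums. Conjugation exchanges $E_{11}$ with $E_{22}$ and $E_{33}$ with $E_{44}$. The antisymmetric part of the first order term of $J$ is gauge invariant, so a Euclidean $*$-structure exists if and only if $\theta_{12}=\theta_{34}=0$. This is the one-parameter family of \cite[Proposition~6.4]{BM}.

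\section{The Penrose-Ward Transform}

From now on we use holomorphic forms and the usual topology. This is needed already classically, since horizontal sections of a polynomial connection need not be algebraic. By Theorem~\ref{main} every quantisation is given by bidifferential operators, so it defines a product $\star$ on holomorphic forms with coefficients in $\C[[\hbar]]$.

Call an open set $U\subset M$ \emph{elementary} if every $\alpha$-plane that meets it does so in a connected and simply connected set. This is the hypothesis of the classical theorem \cite{WW}. Put $Y=q^{-1}U$ and $\hat U=p(Y)$.

A \emph{quantum bundle} is a locally free sheaf $\E$ of right $(\CO[[\hbar]],\star)$-modules of finite rank. Its classical limit is the vector bundle $\E/\hbar\E$. A connection on $\E$ is given in a local frame by $\D+A\star(\cdot)$, with $A$ a matrix of 1-forms. It is \emph{anti-self-dual} if $\D A+A\star A$ has entries in $\Omega^-[[\hbar]]$. Relative connections on $Y$ are defined in the same way from $\Omega_p$. We follow the classical route through flat relative connections, as proposed in \cite[Section~7]{BM}.

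\begin{thm}\label{ward}
Fix any quantisation of space-time and any elementary open set $U\subset\hCM$. Pull-back along $p$ followed by direct image along $q$ is an equivalence between
\begin{itemize}
\item quantum bundles on $\hat U$ whose classical limit is trivial on $\hat x$ for all $x\in U$;
\item quantum bundles on $U$ with an anti-self-dual connection.
\end{itemize}
Modulo $\hbar$ it is the classical Penrose-Ward transform.
\end{thm}

\begin{proof}
A matrix of functions is $\star$-invertible if its classical limit is invertible. Hence any lift of a frame of $\E/\hbar\E$ is a frame of $\E$.

We first consider $q$. Let $\E'$ be a quantum bundle on $Y$ whose classical limit $E'$ is trivial on the fibres of $q$. Then $E'$ is trivial on $q^{-1}V\cong V\times\CP^1$ for small polydiscs $V$, so $H^1(q^{-1}V,E')=0$. The exact sequences
\[ 0\to E'\to\E'/\hbar^{n+1}\to\E'/\hbar^n\to0 \]
show that a frame of $E'$ lifts to all orders on this fixed open set. Thus $\E'$ is free on $q^{-1}V$.

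The isomorphisms (\ref{direct}) are equivariant, so they respect $\star$ as well as the differentials. In the frames just found, they identify transition matrices and morphisms on $Y$ with those on $U$, and relative connections with connections. They also identify the relative curvature with the class of $\D A+A\star A$ modulo $\Omega^-[[\hbar]]$. Anti-self-dual connections on $U$ are therefore equivalent to flat relative connections on such bundles $\E'$.

Next we consider $p$. We claim that a flat relative connection has a horizontal frame on each small polydisc on which $p$ is a coordinate projection. By the Frobenius theorem we may choose the frame so that $A\equiv0$ modulo $\hbar$. If $A=\hbar^nA_n+\cdots$ with $n\ge1$, flatness gives $\D_pA_n=0$. Then $A_n=\D_pf$ on the same polydisc, and changing the frame by $1-\hbar^nf$ removes this term. These changes converge $\hbar$-adically, which proves the claim.

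The sheaf $\mathcal{L}$ of horizontal sections is thus locally free over $p^{-1}(\CO_T[[\hbar]])$, and extension of scalars recovers $\E'$ from it. On each fibre of $p$ in $Y$ it is locally constant, hence constant since $U$ is elementary. Let $\sigma:W\to Y$ be a local section of $p$. Continuation along paths in the fibres identifies $\mathcal{L}$ with $p^{-1}\sigma^{-1}\mathcal{L}$ over $Y\cap p^{-1}W$. This is an isomorphism of sheaves, because each path is covered by finitely many of the polydiscs above. The sheaves $\sigma^{-1}\mathcal{L}$ therefore glue to a quantum bundle on $\hat U$ whose pull-back, with the connection $\D_p$, is $\E'$.

Horizontal morphisms between pull-backs are constant along the connected fibres, so they descend. Hence $p^*$ is an equivalence from quantum bundles on $\hat U$ to flat relative connections on $Y$. Since $p$ maps $q^{-1}x$ isomorphically onto $\hat x$, the triviality conditions match.
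\end{proof}

\subsection{Existence of solutions and the basic instanton}

The correspondence turns the quantisation of a classical solution into a question about transition matrices.

\begin{corollary}
Let $N$ be the twistor bundle of a classical anti-self-dual connection on an elementary set $U$. If $H^2(\hat U,\End\,N)=0$, then for every quantisation the connection is the classical limit of a quantum anti-self-dual connection. This applies to every holomorphic solution on $\CM$ and to the basic instanton on $S^4_\C$.
\end{corollary}

\begin{proof}
Lift the transition matrices of $N$ order by order on a Stein cover. At each order the defect in the cocycle condition is a \v{C}ech 2-cocycle with values in $\End\,N$, so it can be removed. Now apply Theorem~\ref{ward}.

For $U=\CM$, the set $\hat U$ is a union of two Stein charts, so $H^2$ vanishes. The set $S^4_\C$ meets each $\alpha$-plane in a copy of $\C^2$, so it is elementary with $\hat U=\CP^3$. For the basic instanton, $N\cong N^*$ is the cohomology of the monad $\CO(-1)\to\CO^4\to\CO(1)$. The terms in the tensor square of this monad have no higher cohomology. Hence $H^2(\End\,N)$ is the cokernel of a multiplication map $H^0(\CO(1))^{8}\to H^0(\CO(2))$. This map is onto, since the entries of $\CO^4\to\CO(1)$ span the linear forms.
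\end{proof}

\section{The Transform for Unitary Cocycles}

Finally we remove the formal parameter for the cocycles of \cite[Section~6]{BM}. Let $K$ be the diagonal torus of $\mathrm{SU}_4$. On its character group let $F(a,b)=e^{\imath a\cdot\theta\cdot b}$, where $\theta$ is any real antisymmetric form. There are three parameters, and no smallness or arithmetic condition is imposed.

On a $K$-invariant open subset $V$ of $M$, $\F$ or $T$, a holomorphic form is the sum of its weight components $\omega_a$. These decay rapidly, uniformly on compact sets. The product
\[ \omega\bullet\eta=\sum_{a,b}F(a,b)\,\omega_a\wedge\eta_b \]
therefore converges, and defines sheaves of differential graded algebras on $V/K$. A \emph{$\theta$-bundle} on $V$ is a sheaf of right modules over the twisted functions on $V/K$ which is locally a direct summand of a free module of finite rank. Neither the module nor a connection on it is assumed to be covariant.

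To restrict such a bundle to a line we use the splitting homomorphism of Connes and Dubois-Violette \cite{CDV}. Let $B$ be the noncommutative torus $C^*$-algebra generated by unitaries $W_a$ with $W_aW_b=F(a,b)W_{a+b}$. Let $K$ act on $W_a$ with weight $-a$. Comparison of Fourier coefficients shows that
\[ \omega\mapsto\sum_a\omega_aW_a \]
is an isomorphism from the twisted calculus onto the $K$-invariant holomorphic $B$-valued forms.

By a \emph{$B$-bundle} we mean a locally trivial holomorphic bundle of finitely generated projective right $B$-modules. It is \emph{equivariant} if $K$ acts continuously on it by holomorphic maps, compatibly with the actions on $V$ and $B$. Applying the isomorphism above to the local idempotents and transition matrices of a $\theta$-bundle $\E$ gives an equivariant $B$-bundle $\E_B$. We say that $\E$ is \emph{trivial on $\hat x$} if $\E_B|_{\hat x}\cong\hat x\times P$ for some $B$-module $P$.

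We use the following results of \cite{Bu,Le}. On a Stein manifold, a holomorphic Banach vector bundle has vanishing $H^1$, and every vector in a fibre is the value of a global section. On a polydisc, a holomorphic bundle with a complex Banach Lie structure group is trivial.

\begin{lemma}\label{swan}
The functor $\E\mapsto\E_B$ is an equivalence from $\theta$-bundles to equivariant $B$-bundles. It identifies connections with invariant $B$-linear holomorphic connections and preserves curvature.
\end{lemma}

\begin{proof}
For bundles given by invariant idempotent matrices, morphisms and connections are described on both sides by the same matrices of invariant functions and forms. So we need only show that an equivariant $B$-bundle $E$ is given by such an idempotent near each orbit $Kx$.

The orbit is isotropic for an invariant K\"ahler form, hence totally real, so it has a basis of invariant Stein neighbourhoods. On one of these, choose finitely many sections whose values generate $E_x$. Generating is an open condition and $K$-finite sections are dense, so we may take the sections to be weight vectors. Multiplying a section of weight $a$ by $W_a$ makes it invariant. On a smaller invariant Stein neighbourhood we thus have an equivariant surjection $B^n\to E$. It splits locally by projectivity, and hence on the whole neighbourhood by the vanishing of $H^1$. Averaging the splitting over $K$ gives the required idempotent.
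\end{proof}

\begin{thm}\label{strict}
For every real $\theta$ and every $K$-invariant elementary open set $U\subset\hCM$, the Penrose-Ward transform is an equivalence between $\theta$-bundles on $\hat U$ that are trivial on $\hat x$ for all $x\in U$ and $\theta$-bundles on $U$ with an anti-self-dual connection.
\end{thm}

\begin{proof}
We first prove the correspondence for $B$-bundles, ignoring $K$. Let $E'$ be a $B$-bundle on $Y$ that is trivial on $q^{-1}x$, with fibre $P$. Take a polydisc $V$ about $x$, and trivialise $E'$ over the products of $V$ with the discs $|\zeta|<2$ and $|\zeta|>\frac12$ of $\CP^1$. We can arrange that the transition function $g(y,\zeta)$ satisfies $g(x,\zeta)=1$.

Consider the Banach algebra of absolutely convergent Fourier series on $|\zeta|=1$ with coefficients in $\End_BP$. Let $g_+$ involve only nonnegative powers of $\zeta$, and $g_--1$ only negative powers. By the inverse function theorem, $(g_+,g_-)\mapsto g_+g_-$ is biholomorphic near $(1,1)$. So $g(y,\cdot)=g_+g_-$ for $y$ near $x$, with invertible factors holomorphic in $y$. The factors continue across the circle because $g$ does. Hence $E'$ is trivial over $q^{-1}V'$ for a smaller polydisc $V'$.

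The isomorphisms (\ref{direct}) hold with Banach coefficients, by Laurent expansion in $\zeta$. The Frobenius theorem for linear equations also holds with Banach coefficients, and provides local horizontal trivialisations for flat relative connections. The two descent arguments in the proof of Theorem~\ref{ward} now apply, and give the correspondence for $B$-bundles.

These constructions are natural under automorphisms of $B$ and of the fibration, so they carry $K$-actions to $K$-actions. Continuity is preserved under descent because the projection from a pulled-back bundle to the original one is an open surjection. Lemma~\ref{swan} completes the proof.
\end{proof}

Every convex open subset of $\CM$ is elementary. The theorem therefore applies, for all three parameters, to affine space-time and to the ball $\{x\ |\ x^\dagger x<1\}$, which is the bounded model of the Lorentzian forward tube. For the Connes-Landi subfamily one may replace $K$ by the two-torus preserving $S^4$, and the same proof then applies to $S^4_\C$ and the whole of quantum $\CP^3$.

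\begin{thebibliography}{99}

\bibitem{BeM} E.J. Beggs and S. Majid, Semiclassical differential structures, \emph{Pacific J. Math.} 224 (2006), 1--44.

\bibitem{Bott} R. Bott, Homogeneous vector bundles, \emph{Ann. of Math.} 66 (1957), 203--248.

\bibitem{BL} S. Brain and G. Landi, Families of monads and instantons from a noncommutative ADHM construction, arXiv:0901.0772.

\bibitem{BM} S.J. Brain and S. Majid, Quantisation of twistor theory by cocycle twist, \emph{Comm. Math. Phys.} 284 (2008), 713--774. Numbering refers to the preprint of January 2007.

\bibitem{BvS} S. Brain and W.D. van Suijlekom, The ADHM construction of instantons on noncommutative spaces, arXiv:1008.4517.

\bibitem{Bu} L. Bungart, On analytic fiber bundles I. Holomorphic fiber bundles with infinite dimensional fibers, \emph{Topology} 7 (1968), 55--68.

\bibitem{CH} C.-S. Chu and P.-M. Ho, Poisson algebra of differential forms, \emph{Internat. J. Modern Phys. A} 12 (1997), 5573--5587.

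\bibitem{CLS} L. Cirio, G. Landi and R.J. Szabo, Algebraic deformations of toric varieties II: noncommutative instantons, \emph{Adv. Theor. Math. Phys.} 15 (2011), 1817--1907.

\bibitem{CDV} A. Connes and M. Dubois-Violette, Noncommutative finite-dimensional manifolds I. Spherical manifolds and related examples, \emph{Comm. Math. Phys.} 230 (2002), 539--579.

\bibitem{CL} A. Connes and G. Landi, Noncommutative manifolds, the instanton algebra and isospectral deformations, \emph{Comm. Math. Phys.} 221 (2001), 141--159.

\bibitem{DS} J. Donin and S. Shnider, Quantum symmetric spaces, \emph{J. Pure Appl. Algebra} 100 (1995), 103--115.

\bibitem{D1} V.G. Drinfeld, Quasi-Hopf algebras, \emph{Leningrad Math. J.} 1 (1990), 1419--1457.

\bibitem{D2} V.G. Drinfeld, On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\bar{\mathbb Q}/\mathbb Q)$, \emph{Leningrad Math. J.} 2 (1991), 829--860.

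\bibitem{FJ} I.B. Frenkel and M. Jardim, Quantum instantons with classical moduli spaces, \emph{Comm. Math. Phys.} 237 (2003), 471--505.

\bibitem{H} E. Hawkins, The structure of noncommutative deformations, \emph{J. Differential Geom.} 77 (2007), 385--424.

\bibitem{HK} I. Heckenberger and S. Kolb, The locally finite part of the dual coalgebra of quantized irreducible flag manifolds, \emph{Proc. London Math. Soc.} 89 (2004), 457--484.

\bibitem{KKO} A. Kapustin, A. Kuznetsov and D. Orlov, Noncommutative instantons and twistor transform, \emph{Comm. Math. Phys.} 221 (2001), 385--432.

\bibitem{Le} J. Leiterer, Banach coherent analytic Fr\'echet sheaves, \emph{Math. Nachr.} 85 (1978), 91--109.

\bibitem{LS} D. Li-Bland and P. \v{S}evera, On deformation quantization of Poisson-Lie groups and moduli spaces of flat connections, \emph{Int. Math. Res. Not.} (2015), 6734--6751.

\bibitem{PW} P. Podle\'s and S.L. Woronowicz, On the classification of quantum Poincar\'e groups, \emph{Comm. Math. Phys.} 178 (1996), 61--82.

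\bibitem{S} M. Schlessinger, Functors of Artin rings, \emph{Trans. Amer. Math. Soc.} 130 (1968), 208--222.

\bibitem{Ta} K. Takasaki, Anti-self-dual Yang-Mills equations on noncommutative space-time, \emph{J. Geom. Phys.} 37 (2001), 291--306.

\bibitem{WW} R.S. Ward and R.O. Wells, \emph{Twistor Geometry and Field Theory}, Cambridge University Press, 1990.

\bibitem{Z} B.M. Zupnik, Quantum deformations of the self-duality equation and conformal twistors, arXiv:q-alg/9509014.

\end{thebibliography}

\end{document}
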